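\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}

\begin{document}

\title{Collision energy and capture of charged particles around a magnetized naked singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study charged particles around the Janis-Newman-Winicour naked singularity, with scalar parameter $\nu$ and magnetic coupling $b$. The stable equatorial circular orbits are classified analytically for all $\nu$ and $b$. For $1/2<\nu<1$ the innermost stable circular orbit (ISCO) approaches the singularity as $b^{-2/(1-\nu)}$. The center-of-mass energy of a collision there with an infalling neutral particle grows as $b^{\nu/(2-2\nu)}$, compared with $b^{1/4}$ for a Schwarzschild black hole. This law also holds in the exact magnetized solution. For small scalar charge the energy passes from the quarter-power law to exponentially large values at a sharp threshold, $b=\nu/(1-\nu)$. We also find an explicit coupling above which no kick without an outward radial component, however strong, ejects a particle from this ISCO.
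\end{abstract}

\section{Introduction}

A magnetic field that is far too weak to curve spacetime can still control the motion of a charge near a compact object. The relevant parameter is $b=eBr_g/2$, where $e$ is the charge per unit mass, $B$ the field strength and $r_g$ the gravitational radius. For electrons near a stellar-mass black hole $b$ can be of order $10^{11}$ \cite{Frolov}. It is therefore important to know, at large $b$, how energetic the collisions at the inner edge of a disk can be, and whether a struck particle can leave along the field lines.

Both questions have been studied for a Schwarzschild black hole in Wald's test field \cite{Wald}. Frolov and Shoom showed that the innermost stable circular orbit (ISCO) tends to the horizon as $b$ grows \cite{FS}. Frolov found that a particle of mass $m$ on this orbit, hit by a neutral particle of mass $\mu$ falling from rest at infinity, gives the center-of-mass energy \cite{Frolov}
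\begin{equation}
 \Mcal\simeq 2\cdot3^{-1/8}\sqrt{m\mu}\;b^{1/4}. \label{quarter}
\end{equation}
The effect of rotation is considered in \cite{Igata}. The escape of particles kicked from circular orbits was studied numerically in \cite{Zahrani,Bautista}, where the boundary between escape and capture was found to be fractal.

A massless scalar field replaces the horizon by the naked singularity of the Fisher or Janis-Newman-Winicour (JNW) solution \cite{Fisher,JNW}, whose exact magnetized version was given by Astorino \cite{Astorino}. Its circular geodesics change character at $\nu=1/\sqrt5$ and $\nu=1/2$, where $\nu=1$ is the Schwarzschild value \cite{Chowdhury}. Patil and Joshi showed that geodesics can collide with unbounded energy if the collision point is chosen close enough to the singularity \cite{Patil}. For a particle on the ISCO that point cannot be chosen, since it is fixed by $b$.

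The closest work is that of Babar, Jamil and Lim \cite{BJL}. They obtained the ISCO of the weakly magnetized JNW spacetime in parametric form, and examined escape velocities and head-on collisions numerically for $\nu=0.8$ and $0.9$. The Zipoy-Voorhees metric has the same circular-orbit problem. For that metric Benavides-Gallego \emph{et al.}\ \cite{BG1,BG2} computed ISCO radii and collision energies numerically, and observed that the field reduces the range of parameters with an unstable gap. Its exact magnetized version is studied in \cite{Siahaan}. To our knowledge, the strong-coupling behavior of the ISCO near either singularity has not been derived.

Our main result is that the scalar charge changes the exponent in (\ref{quarter}). Let $k_0=\nu/(1-\nu)$. For every $1/2<\nu<1$ and every $b>0$, Frolov's collision satisfies
\begin{equation}
 \Mcal^2>m^2+\mu^2+2m\mu\left(\frac{b}{k_0}\right)^{k_0}. \label{main}
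\end{equation}
The exponent is exact at large $b$, and we find the coefficient. Thus $\Mcal$ always grows faster than $b^{1/2}$, and the power becomes arbitrarily large as $\nu\to1$. We also show that the escape velocity of \cite{BJL} does not exist once $b$ exceeds an explicit value, which is below $3$ for both values of $\nu$ used there.

In Sec.~\ref{s:eom} we reduce the stability of circular orbits to one inequality. In Sec.~\ref{s:stable} we solve it for all $\nu$ and $b$. Kicked particles are treated in Sec.~\ref{s:escape}. In Sec.~\ref{s:coll} we derive the collision energies, their behavior at small scalar charge, and the extension to the exact solution.

\section{Particles in a magnetized JNW spacetime}\label{s:eom}

\subsection{Metric}

We use units with $r_g=1$ and write $\rho=r/r_g$. The magnetized JNW solution is \cite{Astorino,BJL}
\begin{gather}
 ds^2=\Lambda^2\left(-N^2dt^2+\frac{d\rho^2}{N^2}+R^2d\theta^2\right)+\frac{R^2\sin^2\theta}{\Lambda^2}\,d\phi^2,\qquad
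 eA_\phi=\frac{bR^2\sin^2\theta}{\Lambda},\\
 N^2=f^\nu,\qquad R^2=\rho^2f^{1-\nu},\qquad f=1-\frac1\rho,\qquad \Lambda=1+\frac14B^2R^2\sin^2\theta .
\end{gather}
Here $0<\nu<1$, and we take $b=eB/2>0$. Both $N$ and $R$ increase with $\rho$ and vanish at the singularity $\rho=1$. The mass $M$ and the scalar charge $q$ enter through
\begin{equation}
 \kappa\equiv\frac{q^2}{M^2}=\frac1{\nu^2}-1=\frac{1+2k_0}{k_0^2}.
\end{equation}
The weakly magnetized spacetime is obtained by setting $\Lambda=1$ at fixed $b$. We work in this regime except in Sec.~\ref{s:exact}. The notation $X\simeq Y$ means that $X/Y\to1$ in the limit under discussion.

It is convenient to label radii by
\begin{equation}
 k=D\ln N=\frac{\nu}{2\rho-1-\nu},\qquad D\equiv R\frac{d}{dR}. \label{k}
\end{equation}
As $\rho$ decreases from infinity to $1$, $k$ increases from $0$ to $k_0$. The photon sphere is at $k=1$ and exists for $\nu>1/2$. Using $D\rho=2k\rho(\rho-1)/\nu$ and $4\rho(\rho-1)=\nu^2(1+k)^2/k^2-1$, we obtain
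\begin{equation}
 Dk=-kh,\qquad h=1+2k-\kappa k^2 . \label{Dk}
\end{equation}
The function $h$ is positive for $0<k<k_0$ and vanishes at $k_0$. We shall also use the identity
\begin{equation}
 N=(R/\rho)^{k_0}. \label{NR}
\end{equation}

\subsection{Equations of motion}

The Lagrangian is $\frac12g_{\alpha\beta}\dot x^\alpha\dot x^\beta+eA_\phi\dot\phi$, with dots denoting derivatives with respect to proper time. The energy and angular momentum per unit mass are
\begin{equation}
 \Ecal=N^2\dot t,\qquad \ell=R^2\sin^2\theta\,(\dot\phi+b).
\end{equation}
Let $u_\phi=R\sin\theta\,\dot\phi$, $y^2=R^2\dot\theta^2+u_\phi^2$ and $w=2bR$. The normalization of the four-velocity reads
\begin{equation}
 \Ecal^2=\dot\rho^2+N^2(1+y^2). \label{energy}
\end{equation}
Eliminating $\dot t$ from the radial Euler-Lagrange equation by (\ref{energy}) gives
\begin{equation}
 \ddot\rho=-\frac{N^2}{R}\frac{dR}{d\rho}\left[(k-1)y^2-wu_\phi\sin\theta+k\right]. \label{radial}
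\end{equation}
The angular variables enter the Hamiltonian only through
\begin{equation}
 K=R^4\dot\theta^2+\frac{\ell^2}{\sin^2\theta}+b^2R^4\sin^2\theta=R^2(y^2+2\ell b),
\end{equation}
whose first term is $p_\theta^2$. Hence $K$ changes only through its explicit dependence on $\rho$,
\begin{equation}
 \dot K=4b^2R^3\dot R\sin^2\theta . \label{Kdot}
\end{equation}

\subsection{Equatorial circular orbits}\label{s:circ}

The effective potential for the motion in $(\rho,\theta)$ is $U=N^2(1+u_\phi^2)$, with $u_\phi$ expressed through $\ell$. We call a circular orbit stable if it is a nondegenerate minimum of $U$.

The potential has the form $U=N^2Y(R\sin\theta)$. On an equatorial circular orbit $\partial_\rho U=0$, which forces $Y'<0$ because $N$ and $R$ increase. It follows that $\partial_\theta^2U=-N^2RY'>0$, while $\partial_\rho\partial_\theta U=0$ by symmetry. Only radial stability has to be examined.

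On the equator we write
\begin{equation}
 U=N^2(1+u^2),\qquad u=\frac{\ell-A}{R}=\gamma v, \label{U}
\end{equation}
where $A=bR^2$. Here $v$ and $\gamma=\sqrt{1+u^2}$ are the velocity and Lorentz factor seen by a static observer.\footnote{The Lorentz factor in \cite{BJL} is computed from $\rho\dot\phi$. The orthonormal frame requires $R\dot\phi$, which differs by the factor $f^{(1-\nu)/2}$.} For later use we allow a general $A$, with $w=dA/dR$ and $p=D\ln w$. Since $Du=-u-w$, we have $DU=2N^2\Pi$, where
\begin{equation}
 \Pi=(k-1)u^2-wu+k. \label{Pi}
\end{equation}
Circular orbits therefore satisfy
\begin{equation}
 w=\frac ku+(k-1)u=\frac{\gamma(k-v^2)}{v}. \label{w}
\end{equation}
Differentiating (\ref{Pi}) at fixed $\ell$ gives $D\Pi=\gamma^2Dk+[2(1-k)u+w](u+w)-puw$. With (\ref{w}) this becomes
\begin{equation}
 \gamma^{-2}D\Pi=pv^2+\frac{k^2}{v^2}+Dk-2k^2+(1-p)k. \label{DPi}
\end{equation}
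In the weakly magnetized spacetime $p=1$. By (\ref{Dk}), the orbit is then stable if and only if
\begin{equation}
 s+\frac1s>Q(k),\qquad s\equiv\frac{v^2}{k},\qquad Q\equiv h+2k=1+4k-\kappa k^2. \label{stab}
\end{equation}
The magnetic field does not appear explicitly in this condition.

By (\ref{w}), $u+w$ has the sign of $u$, and so does $\ell=R(u+w/2)$. Orbits with $\ell>0$ feel an outward Lorentz force and have $s<1$. Orbits with $\ell<0$ have $s>1$, so they exist only for $k<1$. For $k<1$ there is exactly one orbit of each sign at each radius.

\section{Stable orbits in a weakly magnetized JNW spacetime}\label{s:stable}

\subsection{Marginally stable orbits}

Let $\Delta=Q-2$. Where $\Delta\le0$, all circular orbits are stable, because $s\ne1$. Where $\Delta>0$, let $S>1$ be the root of $S+1/S=Q$. Stability then means $s<1/S$ for $\ell>0$, and $s>S$ for $\ell<0$. We note that
\begin{equation}
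 S>2k-1. \label{S}
\end{equation}
This is trivial for $k\le1$. For $k>1$ it follows from $Q>2k>(2k-1)+1/(2k-1)$.

At fixed $k$ and $u>0$, the function $w$ in (\ref{w}) decreases with $u$ as long as $s(2k-1)<1$. By (\ref{S}) this includes the whole stable range. For $u<0$, $w$ increases with $|u|$. A stable orbit of given sign at the radius $k$ is therefore unique, and it exists precisely when $b>b_\pm(k)$, where
\begin{equation}
 b_\pm^2=\frac{k\Delta}{4R^2(1-v_\pm^2)},\qquad v_+^2=\frac kS,\qquad v_-^2=kS. \label{bpm}
\end{equation}
We set $b_-=\infty$ when $kS\ge1$. For $\nu=0.9$ and $\rho=2.5$, Eq.~(\ref{bpm}) gives $b_+=0.04649$ and $b_-=0.05470$, in agreement with the values used in \cite{BJL}.

To find the slope of $b_\pm$, write $b^2=k(1-s)^2/[4R^2s(1-ks)]$. On a marginal orbit $h=s+1/s-2k$, and $d\ln R/dk=-1/(kh)$. Thus
\begin{equation}
 \partial_k\ln b^2=\frac{(1+s)(1+s-2ks)}{khs(1-ks)},\qquad
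 \partial_s\ln b^2=\frac{1+s-2ks}{s(s-1)(1-ks)} .
\end{equation}
Along either branch $ds/dk=s^2Q'/(s^2-1)$ and $(1-s)^2=s\Delta$, so that
\begin{equation}
 \frac{d\ln b_\pm^2}{dk}=\frac{1+s-2ks}{kh\Delta(1+s)(1-ks)}\;T,\qquad T=Q^2-4+khQ'. \label{slope}
\end{equation}
The factor $1+s-2ks=(1-ks)+s(1-k)$ is positive for $k\le1$. For $k>1$ it is positive by (\ref{S}). Both slopes therefore have the sign of the same quartic in $k$,
\begin{equation}
 T=3z^2-4(1+4k)z+24k^2+12k-3,\qquad z\equiv\kappa k^2. \label{T}
\end{equation}

The function $b_-$ is finite when $k<1$ and $Q<k+1/k$. The second condition is
\begin{equation}
 \kappa>g(k)\equiv\frac{3k^2+k-1}{k^3}. \label{g}
\end{equation}
On $0<k\le1$, $g$ rises from $-\infty$ to a maximum at $k=(\sqrt{10}-1)/3$, and then falls to $g(1)=3$. The maximum is $\kappa_*=(29+20\sqrt{10})/27$, which corresponds to
\begin{equation}
 \nu_*=\sqrt{\frac{27}{56+20\sqrt{10}}}\approx0.4758 .
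\end{equation}

\subsection{Regions of stability}

For $\kappa\ge4$ we have $\Delta\le0$ everywhere. For $\kappa<4$, $\Delta$ is positive between $k_1=(2+\sqrt{4-\kappa})^{-1}$ and $k_2=(2-\sqrt{4-\kappa})^{-1}$. Also $\Delta(k_0)=2(k_0-1)$.

Suppose first that $\kappa\le3$, that is, $\nu\ge1/2$. Then $1/4\le k_1\le1/3$ and $1\le k_0\le k_2$. At fixed $k$, the expression (\ref{T}) decreases in $z$ for $z\le(2+8k)/3$. For $k_1\le k\le1$ we have $z\le3k^2<(2+8k)/3$, and so
\begin{equation}
 T\ge3(1-k)^2(9k^2+2k-1)\ge0 .
\end{equation}
Here $T$ vanishes only if $k=1$ and $\kappa=3$, which is the singularity itself. For $1<k<k_0$ we have $z<1+2k<(2+8k)/3$, and so $T>4(k^2-1)>0$. Hence $b_\pm$ increase strictly from $b_\pm(k_1)=0$.

The function $b_-$ diverges at the only root $k_L$ of $g=\kappa$ in $(0,1)$, and is infinite beyond it. If $\nu>1/2$, then $b_+\to\infty$ as $k\to k_0$, because $R\to0$ and $\Delta(k_0)>0$. If $\nu=1/2$, then as $k\to1$ we have $\Delta\simeq2(1-k)$, $1-v_+^2\simeq\sqrt\Delta$ and $R^2\simeq\frac12\sqrt{1-k}$. In that case $b_+\to2^{-1/4}$.

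Suppose next that $3<\kappa<4$. Then $k_1<1/2<k_0<1$ and $\Delta(k_0)<0$, so $k_2<k_0$. The quartic $T$ is positive at $\pm\infty$, and $T(0)=-3$. At $k_1$ and $k_2$ it equals $khQ'$, which is positive and negative respectively. This locates all four of its roots, and exactly one of them, $k_T$, lies in $(k_1,k_2)$.

Consequently $b_+$ rises from zero to a maximum at $k_T$ and returns to zero. The same holds for $b_-$ if $\kappa>\kappa_*$. If $\kappa\le\kappa_*$, then $b_-$ is infinite on the closed interval where $g\ge\kappa$. It diverges toward this interval from both sides, so the interval contains $k_T$, and $b_-$ is monotonic on each side.

We have obtained the complete classification.
\begin{enumerate}
\item[(i)] \emph{For $\nu\le1/\sqrt5$ every circular orbit is stable.}
\item[(ii)] \emph{For $1/\sqrt5<\nu<1/2$ and each sign of $\ell$, stability fails on at most one interval of radii, which shrinks as $b$ grows. For $\ell>0$ this gap is absent exactly when $b>b_+(k_T)$. For $\ell<0$ it is absent exactly when $\nu<\nu_*$ and $b>b_-(k_T)$.}
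\item[(iii)] \emph{For $\nu=1/2$ and $\ell>0$ there is a unique ISCO if $b<2^{-1/4}$. If $b\ge2^{-1/4}$, there is a stable orbit at every radius.}
\item[(iv)] \emph{For $\nu>1/2$ the stable orbits of each sign fill a half-line $\rho>\rho_\pm(b)$. The ISCO radii $\rho_\pm$ solve $b_\pm=b$ and decrease strictly with $b$. As $b\to\infty$, $\rho_+\to1$ and $\rho_-\to\rho(k_L)$. The statements on $\rho_-$ also hold for $\nu=1/2$.}
\end{enumerate}
The argument for (iv) also covers $\nu=1$, with $\kappa=0$ and $k_0=\infty$. It then reproduces the Schwarzschild result of \cite{FS}.

\subsection{Velocity of the particle at ISCOs}\label{s:vel}

From now on $\nu>1/2$. Differentiating $v_+^2=k/S$ gives
\begin{equation}
 k\frac{d\ln v_+^2}{dk}=1-\frac{4k-2z}{\sqrt{Q^2-4}} .
\end{equation}
We claim that this is positive for $k\ge1/2$. That is clear if $z\ge2k$. If $0\le z<2k$, we use
\begin{equation}
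 Q^2-4-(4k-2z)^2=(1+z)(1+8k-3z)-4 .
\end{equation}
The right-hand side is concave in $z$, positive at $z=0$ and nonnegative at $z=2k$. It is therefore positive on the whole range, which proves the claim.

For $\nu<1$ we have $Q(k_0)=2k_0$. Thus, for $k\ge1/2$, $v_+$ increases to the limit $v_0$ given by
\begin{equation}
 v_0^2=\frac{k_0}{k_0+\sqrt{k_0^2-1}}>\frac12,\qquad
 \gamma_0^2=\frac1{1-v_0^2}=1+\frac{\nu}{\sqrt{2\nu-1}} . \label{gamma0}
\end{equation}
For $k<1/2$, any orbit with $\ell>0$ has $v^2<k<v_0^2$. Hence \emph{every stable orbit with $\ell>0$ has $\gamma<\gamma_0$, and the ISCO approaches this bound as $b\to\infty$.}

\section{Escape from the ISCO}\label{s:escape}

In this section $1/2<\nu\le1$. A kick is an instantaneous change of the velocity of the particle. The kicks of \cite{BJL,Zahrani} preserve $\ell$ and leave $\dot\rho=0$. We allow any kick with $\dot\rho\le0$ and put no restriction on $\ell$. By (\ref{energy}), escape to infinity requires $\Ecal\ge1$.

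\subsection{Capture of unbound particles}

For geodesics around a black hole, the marginally bound circular orbit limits the pericenters of unbound particles \cite{BPT}. A similar statement holds here for three-dimensional motion, although $K$ is not conserved.

Let $\Pi(\rho,y)$ denote (\ref{Pi}) with $u=y$, and let $y_*(\rho)=\sqrt{N^{-2}-1}$. Suppose that a radius $\rho_o$ satisfies
\begin{equation}
 k(\rho_o)>1,\qquad \Pi(\rho_o,y)>0\quad\text{for all }y\ge y_*(\rho_o). \label{cond}
\end{equation}
Equivalently, $\rho_o$ lies inside the photon sphere and carries no circular orbit with $\Ecal\ge1$. As $\rho$ decreases, $k$ and $y_*$ increase while $w$ decreases. Condition (\ref{cond}) therefore holds at every smaller radius too.

Consider a particle with $\Ecal\ge1$ that starts at $\rho\le\rho_o$ with $\dot\rho\le0$. Since $u_\phi\sin\theta\le y$, Eq.~(\ref{radial}) gives
\begin{equation}
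 \ddot\rho\le-\frac{N^2}{R}\frac{dR}{d\rho}\,\Pi(\rho,y). \label{ineq}
\end{equation}
Whenever $\dot\rho=0$, Eq.~(\ref{energy}) implies $y\ge y_*$, and so $\ddot\rho<0$. It follows that $\dot\rho<0$ at all later times.

Velocities are bounded on compact shells, so the motion can end only at $\rho=1$. Suppose that it never ends, and let $\rho\to\rho_\infty$. If $\rho_\infty>1$, then $\ddot\rho$ is bounded, and therefore $\dot\rho\to0$. By (\ref{energy}), $y$ tends to a limit that is at least $y_*(\rho_\infty)$. Then (\ref{ineq}) keeps $\ddot\rho$ below a negative constant, which is impossible. If $\rho_\infty=1$, we write (\ref{energy}) as
\begin{equation}
 \dot\rho^2=\Ecal^2-(1-2\ell b)f^\nu-Kf^{2\nu-1}/\rho^2 .
\end{equation}
By (\ref{Kdot}), $K\ge0$ does not increase. Hence $\dot\rho\to-\Ecal$, which is again impossible. We conclude that \emph{under condition (\ref{cond}), every particle with $\Ecal\ge1$, $\rho\le\rho_o$ and $\dot\rho\le0$ reaches $\rho=1$ in finite proper time.}

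If (\ref{cond}) fails, some $y\ge y_*(\rho_o)$ has $\Pi(\rho_o,y)\le0$. For $k\le1$ any large $y$ will do. An equatorial particle at $\rho_o$ with $u=y$ and $\dot\rho=0$ then has $\Ecal\ge1$ and $DU\le0$, and it never goes below $\rho_o$. The condition is thus necessary as well as sufficient.

\subsection{Critical magnetic field}

Now let $\rho_o=\rho_+(b)$, with $k>1$. One root of $\Pi$ is the ISCO value $u_+$. The product of the two roots is $k/(k-1)$, so the other root is
\begin{equation}
 u_f=\frac{k}{(k-1)u_+},\qquad u_f^2=\frac{k(S-k)}{(k-1)^2}.
\end{equation}
By (\ref{S}) it is the larger one. Condition (\ref{cond}) therefore reads $y_*>u_f$.

On $1<k<k_0$, $y_*$ increases from a finite value to infinity. By Sec.~\ref{s:vel}, $u_+$ increases, so $u_f$ decreases from infinity. The equation
\begin{equation}
 \left(\frac{\nu+(1+\nu)k}{\nu-(1-\nu)k}\right)^{\nu}-1=\frac{k(S-k)}{(k-1)^2}, \label{ke}
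\end{equation}
which is $y_*^2=u_f^2$, thus has exactly one root $k_e$ in this interval. We define $b_e(\nu)=b_+(k_e)$ and use the monotonicity of $b_+$.

\emph{All kicks from the $\ell>0$ ISCO with $\dot\rho\le0$ and $\Ecal\ge1$ end in capture if and only if $b>b_e(\nu)$. In particular, for $b>b_e$ no kick with $\dot\rho\le0$ leads to escape, whatever its strength.} Equations (\ref{ke}) and (\ref{bpm}) give
\begin{center}
\begin{tabular}{c|ccc}
 $\nu$ & $0.8$ & $0.9$ & $1$\\ \hline
 $b_e$ & $2.46$ & $2.77$ & $3.19$\\
 $\rho_+(b_e)$ & $1.080$ & $1.115$ & $1.150$
\end{tabular}
\end{center}
For $b\le b_e$ some unbound particles avoid capture. We do not claim that they escape, and we do not determine the escape velocity in that range.

\section{Particle collision at ISCO}\label{s:coll}

Throughout this section $1/2<\nu<1$.

\subsection{Two charged particles}

Two particles of mass $m$ and opposite charges can traverse the same orbit in opposite directions. Their center-of-mass energy is $2m\gamma$ \cite{Frolov,BJL}. By Sec.~\ref{s:vel}, on all stable orbits with $\ell>0$,
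\begin{equation}
 \Mcal<2m\left(1+\frac{\nu}{\sqrt{2\nu-1}}\right)^{1/2}, \label{headon}
\end{equation}
and this bound cannot be lowered.

On the $\ell<0$ ISCO, Eq.~(\ref{bpm}) gives $\gamma=2bR/\sqrt{k\Delta}$. At $k_L$ we have $Q=k+1/k$, that is, $k\Delta=(1-k)^2$. Hence
\begin{equation}
 \Mcal\simeq\frac{4R(k_L)}{1-k_L}\,mb\qquad(b\to\infty).
\end{equation}
This is the rate of the divergence seen in \cite{BJL}. As in the Schwarzschild case \cite{Frolov}, it requires particles whose energy $\Ecal=N\gamma$ is already of order $b$.

\subsection{A charged and a neutral particle}

Let a neutral particle of mass $\mu$ fall radially from rest at infinity onto a particle on the $\ell>0$ ISCO. Its energy in the static frame is $\mu/N$, and the two spatial momenta are orthogonal. Therefore
\begin{equation}
 \Mcal^2=m^2+\mu^2+\frac{2m\mu\gamma}{N}. \label{M}
\end{equation}

We first bound $N$. With $\Delta=(S-1)^2/S$, Eq.~(\ref{bpm}) becomes $4b^2R^2=k(S-1)^2/(S-k)$. Inequality (\ref{S}) is equivalent to $(S-1)/(S-k)<2$. Also $S<Q$ and $\kappa>2/k_0$. Putting $\xi=k/k_0<1$, we find
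\begin{equation}
 4b^2R^2<2k(Q-1)<8k^2-\frac{4k^3}{k_0}=4k_0^2\,\xi^2(2-\xi)<4k_0^2 .
\end{equation}
Thus $R<k_0/b$ at the ISCO, and (\ref{NR}) gives
\begin{equation}
 N<(k_0/b)^{k_0}. \label{Nbound}
\end{equation}
Together with (\ref{M}) and $\gamma>1$, \emph{this proves (\ref{main}) for every $b>0$.} For example, $\nu=0.9$, $b=100$ and $\mu=m$ give $\Mcal>7\times10^4\,m$, whereas (\ref{quarter}) gives $5.5\,m$.

Now let $b\to\infty$ at fixed $\nu$. Then $k\to k_0$ and $\gamma\to\gamma_0$, and (\ref{bpm}) shows that
\begin{equation}
 bR\to c_\nu\equiv\gamma_0\sqrt{\tfrac12k_0(k_0-1)} . \label{c}
\end{equation}
Since $R\simeq(\rho-1)^{(1-\nu)/2}$ and $N\simeq R^{k_0}$, we obtain the \emph{strong-coupling laws}
\begin{equation}
 \rho_+-1\simeq\left(\frac{c_\nu}{b}\right)^{\frac{2}{1-\nu}},\qquad
 \Ecal\simeq\gamma_0\left(\frac{c_\nu}{b}\right)^{\frac{\nu}{1-\nu}},\qquad
 \Mcal\simeq\sqrt{2\gamma_0m\mu}\left(\frac{b}{c_\nu}\right)^{\frac{\nu}{2(1-\nu)}}. \label{law}
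\end{equation}
Thus $\Mcal\propto b^2$ for $\nu=0.8$ and $\Mcal\propto b^{9/2}$ for $\nu=0.9$. Neither particle has an energy at infinity above its rest mass.

No other stable orbit with $\ell>0$ does better asymptotically, because it has $\gamma<\gamma_0$ and a larger $N$. The result also needs no tuning of the neutral particle. If it arrives with a fixed specific angular momentum $L$, then $1/N$ in (\ref{M}) is replaced by $1/N-vL/R$. The relative change is of order $R^{k_0-1}$, which tends to zero.

\subsection{Small scalar charge}

The exponent in (\ref{law}) diverges as $\nu\to1$, while at $\nu=1$ it is $1/4$. To connect the two, we let $k_0\to\infty$ and $b\to\infty$ with
\begin{equation}
 \eta=b/k_0
\end{equation}
held fixed. With $\delta=1/k_0$ and $\xi=k/k_0$, we have exactly
\begin{equation}
 \rho-1=\frac{\delta}{1+\delta}\,\frac{1-\xi}{2\xi},\qquad \delta\, Q=2\xi(2-\xi)+\delta(1-\xi^2). \label{scaled}
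\end{equation}
The quantities $\delta\,\Delta$, $\delta\, S$ and $v_+^2=\xi/(\delta\, S)$ are analytic in $(\delta,\xi)$ near $\delta=0$ for $0<\xi\le1$. By (\ref{bpm}), so is $H(\delta,\xi)=b_+R/k_0$. At $\delta=0$,
\begin{equation}
 \gamma^2=\frac{4-2\xi}{3-2\xi},\qquad H(0,\xi)=\frac{\xi(2-\xi)}{\sqrt{3-2\xi}} .
\end{equation}
The function $H(0,\xi)$ increases strictly from $0$ to $1$. At fixed $\xi<1$, Eq.~(\ref{scaled}) shows that $\rho\to1$ and $f^{1-\nu}\to1$. Hence $R\to1$ and $b_+/k_0\to H(0,\xi)$.

Let $\eta<1$. Since $b_+$ is monotonic, the ISCO tends to the root $\xi$ of $H(0,\xi)=\eta$. There $N^2\simeq f\simeq\eta(1-\xi)/(2\xi b)$, and (\ref{M}) gives
\begin{equation}
 \Mcal\simeq\frac{2\sqrt{m\mu}\;b^{1/4}}{(1-\xi)^{1/4}(3-2\xi)^{1/8}},\qquad
 \frac{\xi(2-\xi)}{\sqrt{3-2\xi}}=\eta<1 . \label{below}
\end{equation}
This reduces to (\ref{quarter}) as $\eta\to0$. Its coefficient diverges as $\eta\to1$.

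Let $\eta>1$. By (\ref{Nbound}), $f=N^{2/\nu}<\eta^{-2k_0}$ is exponentially small, and by (\ref{scaled}), $1-\xi=O(k_0f)$. Since $H(\delta,1)=c_\nu/k_0$, we get $bR=c_\nu[1+O(k_0f)]$. Equation (\ref{NR}) then gives $N=(c_\nu/b)^{k_0}[1+O(k_0^2f)]$. Finally, $\gamma_0^2=2+O(\delta^2)$ and $c_\nu/k_0=1-\delta/2+O(\delta^2)$, so that $N\simeq\exp(-1/2)\,\eta^{-k_0}$. Therefore
\begin{equation}
 \Mcal\simeq8^{1/4}\sqrt{m\mu}\,\exp\left(\frac14+\frac{b\ln\eta}{2\eta}\right),\qquad\eta>1. \label{above}
\end{equation}

\emph{The collision energy thus has a sharp transition at $\eta=1$. It follows a quarter-power law below this value, and is exponentially large in $b$ above it.} Since $k_0\simeq2M^2/q^2$, the transition occurs at
\begin{equation}
 |q|/M\simeq\sqrt{2/b}.
\end{equation}
For $b\sim10^{11}$ this is a scalar charge of only a few parts in $10^6$ of the mass.

\subsection{The exact magnetized spacetime}\label{s:exact}

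We finally restore $\Lambda$. Fix $\nu$ and any $B_0$, and let $b\to\infty$ with $0<B\le B_0$. The potential is still of the form $N^2Y(R\sin\theta)$, so circular orbits remain vertically stable.

On the equator put $\lambda=B^2R^2/4$. Equation (\ref{U}) holds with $\tilde N=\Lambda N$, $\tilde R=R/\Lambda$ and $\tilde A=bR^2/\Lambda$. For $\lambda<1$, the quantities entering (\ref{w}) and (\ref{DPi}) are
\begin{equation}
 \tilde k=\frac{(1+\lambda)k+2\lambda}{1-\lambda},\qquad
 \tilde w=\frac{2bR}{1-\lambda},\qquad
 \tilde p=\left(\frac{1+\lambda}{1-\lambda}\right)^2,\qquad
 \tilde D=\frac{1+\lambda}{1-\lambda}\,D .
\end{equation}
As $R\to0$ we have $\tilde k\to k_0$, $\tilde p\to1$ and $\tilde D\tilde k\to0$. These limits are uniform in $B\le B_0$ and do not involve $b$.

The right-hand side of (\ref{DPi}) therefore tends to $v^2+k_0^2/v^2-2k_0^2$. Multiplied by $v^2$, this is a quadratic in $v^2$ with simple roots $v_0^2<k_0/(2k_0-1)$ and $k_0^2/v_0^2>1$. Hence there is an $R_1>0$, independent of $b$ and $B$, with the following properties for $R\le R_1$. First, $\tilde k>1$, so all circular orbits have $v>0$. Second, they are stable exactly when $v<v_m(R)$, where $v_m\to v_0$ as $R\to0$. Third, the right-hand side of (\ref{w}) decreases with $v$ on that range, to a value $w_m(R)$ that lies between fixed positive constants and tends to $2c_\nu$.

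A stable orbit at $R\le R_1$ thus exists exactly when $2bR>(1-\lambda)w_m(R)$. The infimum of such radii satisfies $bR\to c_\nu$. On that orbit $\gamma\to\gamma_0$ and $\Lambda\to1$.

The exact spacetime is not asymptotically flat, so we release the neutral particle from rest at the equatorial radius where $\Lambda N=1$. Equation (\ref{M}) then holds with $\tilde N$ in place of $N$. Consequently \emph{all three laws (\ref{law}) hold in the exact solution, with the same coefficients.}

\section{Conclusion}

We have classified the stable circular orbits of the weakly magnetized JNW spacetime for all values of the scalar charge and the magnetic coupling. For $1/2<\nu<1$, head-on collisions on stable orbits with $\ell>0$ obey the sharp bound (\ref{headon}). Collisions with infalling neutral particles instead reach energies of order $b^{\nu/(2-2\nu)}$, and this law survives the backreaction of the magnetic field. For small scalar charge the black hole law $b^{1/4}$ ends abruptly at $b\simeq2M^2/q^2$. For $b>b_e(\nu)$, a particle on the $\ell>0$ ISCO cannot be ejected by any kick that is not directed outward.

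The results of Secs.~\ref{s:stable} and \ref{s:coll} use only $g_{tt}$, $g_{\phi\phi}$ and $A_\phi$. They therefore apply also to the magnetized prolate Zipoy-Voorhees spacetimes, with $\nu$ as the deformation parameter.

All of our results concern classical test particles without radiation reaction. The ISCO in (\ref{above}) lies exponentially close to a curvature singularity, so the breakdown of these assumptions will cut off the growth at some energy. Finding that cutoff, and the escape velocity for $b\le b_e$, remain open problems.

\end{document}
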